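# Exact bounds on the height and extent of the bottleneck in two-dimensional turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lower bounds are derived for the spectral pileup caused by hyperdiffusion of order $N$. They involve no closure and apply to two-dimensional (2D) electron magnetohydrodynamics (EMHD), magnetohydrodynamics (MHD) and thermal convection, as well as to 3D flows. The height $H$ of the Kolmogorov-compensated spectrum and the flatness $F$ obey $H^3F\ge cN$, with $c$ independent of the Reynolds number. For a scalar in a Hölder continuous flow the pileup is proved without statistical assumptions, with an optimal power of $N$. If certain fourth moments stay within a fixed factor of their Gaussian values, a local bottleneck must have a height of order $N^{2/3}$ or more, so that a weaker one is necessarily nonlocal.

---

The energy spectrum of a turbulent flow overshoots its inertial-range power law just before the dissipative cutoff. This bottleneck has been attributed to the damping of the small-scale members of interacting triads [1] and has been modeled by fits to the structure function [2]. It grows when viscosity is replaced by a term $-\nu(-\nabla^2)^m$ [3],[4], and in 3D simulations with $m$ up to 100 it invades the inertial range [5]. Frisch et al. [6] identified the limit $m\to\infty$ at fixed cutoff with Galerkin truncation and interpreted the bottleneck as incomplete thermalization. They noted that the damping sets in across a layer of relative thickness $1/m$, and suggested for a 3D closure that the thermalized range widens roughly as $m^{1/4}$. Analytical results on the bump itself, obtained without a closure or a fit, seem to be confined to the Burgers equation [7].

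In two dimensions the effect was found by Biskamp, Schwarz and Celani [8], see also [9]. In their simulations of EMHD, MHD and convection the pileup increases with the order of the diffusion. It is much weaker than in 3D, but it is nonlocal, spreading over much of the inertial range in a way that suggests a logarithmic factor. To our knowledge it has not been proved, in either dimension, that these equations must produce a pileup, nor that its weakness and its nonlocality are related.

One might argue that a layer of relative thickness $1/m$ holds so little energy that it can absorb the cascade only if the spectrum is raised. A direct estimate along these lines fails at high Reynolds number, because the nonlinear term is dominated by large-scale sweeping. The known flux inequalities [10],[11],[12] treat whole octaves of wavenumbers and do not detect the thinness of the layer. Sweeping has to be removed at the resolution of the layer itself. Thin shells were used in a related way in [13], to study the locality of the inertial cascade.

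This letter combines the commutator method of [11] with such a resolution of the layer. All systems considered have the form

$$M\partial_tu+{\bf a}\cdot\nabla u+\nabla P=-\nu(-\nabla^2)^mu+f,\qquad\nabla\cdot{\bf a}=0,\tag{1}$$

on a periodic box of side $2\pi$ in $d=2$ or $3$ dimensions. Here $u$ is a scalar (with $P=0$), a solenoidal vector, or a pair of such vectors, each with its own ${\bf a}$ and $P$, and $M\ge0$ is a fixed Fourier multiplier. We call the system self-advected if ${\bf a}$ is obtained from $u$ by permuting or omitting components, as for the Navier-Stokes equation. Solutions are assumed smooth.

Brackets denote an average over the box, a time interval and, if desired, an ensemble, and $\|\cdot\|_r$ is the corresponding $L^r$ norm. With $U_{\bf p}=\langle|u_{\bf p}|^2\rangle$ and $p=|{\bf p}|$, the spectrum and the dissipation rate are

$$E_k=\sum_{k-1<p\le k}U_{\bf p},\qquad\epsilon=\sum_{\bf p}\gamma(p)U_{\bf p}>0,\qquad\gamma(p)=\nu p^{2m}.\tag{2}$$

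The dissipation wavenumber $k_d$ is the smallest integer such that the modes $p\le k_d$ account for at least half of $\epsilon$. We set

$$N=\min(m,\,k_d/8),\qquad\Delta=k_d/(8N)\ge1,\tag{3}$$

and assume $N\ge2$. At high Reynolds number $N$ is simply the order $m$.

Let $g=\chi((p-k_d)/\Delta)$, where $\chi$ rises smoothly from $0$ at $-2$ to $1$ at $-1$. We require that the dissipation be fed by nonlinear transfer, in the sense that

$$R\equiv\langle gu\cdot(f-M\partial_tu)\rangle\le\epsilon/4.\tag{4}$$

If $f$ has no modes above $k_d-2\Delta$, then $R=0$ in a steady state, and $R\le0$ for a flow started from such modes. Other sources are treated below.

We write $u^{>K}$ for the part of $u$ with $p>K$. The smooth low-pass filter $S_K$ has multiplier $\beta({\bf p}/K)$, where $0\le\beta\le1$, $\beta=1$ on the ball of radius $1/2$, and $\beta=0$ outside the unit ball. The level of the spectrum at the cutoff and the high-pass flatness [14] are measured by

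$$G=\max_{k\le k_d}k^2E_k,\qquad F=\sup_{0<K\le k_d}\frac{\|u^{>K}\|_4^4}{\|u^{>K}\|_2^4}.$$

Positive constants $c,C$ depend only on $d$, $\chi$, $\beta$ and the exponent $h$ below. They never depend on $m$ or $\nu$.

The first result holds for any advected field. Let $0\le h<1$, $h\ne1/2$, let $r=\infty$ or $4$, and suppose that

$$\|{\bf a}-S_K{\bf a}\|_r\le v_0(k_d/K)^h,\qquad0<K\le k_d.\tag{5}$$

Up to a constant, this follows if the increments of ${\bf a}$ over a distance $y$ have norm at most $v_0(k_dy)^h$. Then

$$G\ge c\,\frac{\epsilon N^\mu}{\Phi v_0},\qquad\mu=\min\left(\tfrac12,\,1-h\right),\tag{6}$$

where $\Phi=1$ for $r=\infty$ and $\Phi=F^{1/4}$ for $r=4$. In particular, a scalar in a flow with increments bounded by $Ay^h$ satisfies $\max_{k\le k_d}k^{2-h}E_k\ge cN^\mu\epsilon/A$. Its spectrum exceeds the Obukhov-Corrsin law by a factor $cN^\mu$ at arbitrarily high Péclet number.

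The other two results concern self-advected systems. Let $\hat E_k=\epsilon^{-2/3}k^{5/3}E_k$ and $H=\max_{k\le k_d}\hat E_k$. Then

$$H^3F\ge cN.\tag{7}$$

Suppose further that the pileup is confined to a wavenumber ratio $\Lambda\ge1$, meaning that $\hat E_k\le H_0$ for $k\le k_d/\Lambda$. Then

$$H^2\left(H_0N^{2/3}+H\Lambda^{2/3}\right)\ge cN^2/Q.\tag{8}$$

The number $Q$, defined in (16), compares two fourth moments with their values for independent isotropic fields. For homogeneous isotropic Gaussian fields $F\le3$ and $Q\le2$. Both numbers are properties of the solution, so (7) and (8) make no assumption on the statistics.

We first show that the spectrum below $k_d$ controls that above it. Put $Z=\sum_{p\le k_d}(p/k_d)^{2N}U_{\bf p}$. Since $m\ge N$, the definition of $k_d$ gives

$$\sum_{p>k_d}(p/k_d)^{2N}U_{\bf p}\le\frac{\epsilon}{2\gamma(k_d)}\le Z.$$

Moreover $Z\le Gk_d^{-2}\sum_{k\le k_d}(k/k_d)^{2N-2}\le Gk_d^{-2}[1+k_d/(2N-1)]$. Hence

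$$\sum_{\bf p}(p/k_d)^{2N}U_{\bf p}\le\frac{CG}{Nk_d}.\tag{9}$$

Using (9) above $k_d$ and $E_k\le G/k^2$ below it, we obtain, for $0\le x\le k_d/2$ and $0<K\le k_d$,

$$\|u^{>k_d-x}\|_2^2\le\frac{CG(x+\Delta)}{k_d^2},\qquad\|u^{>K}\|_2^2\le\frac{CG}{K}.\tag{10}$$

Next we multiply (1) by $gu$ and average. The pressure drops out, and

$$\sum_{\bf p}g\gamma U_{\bf p}=\Pi+R,\qquad\Pi=-\langle gu\cdot({\bf a}\cdot\nabla u)\rangle.$$

The modes $p>k_d-1$, on which $g=1$, carry more than half of the dissipation. Thus (4) implies $\epsilon\le4\Pi$. We split ${\bf a}$ into ${\bf a}^<=S_\Delta{\bf a}$ and ${\bf a}^>={\bf a}-{\bf a}^<$, and $\Pi$ accordingly.

Let $\rho({\bf p})=(k_d/p)^{2N}$ for $p>k_d-2\Delta$ and $\rho=0$ otherwise. Then $\rho\le(1-1/(4N))^{-2N}\le2$ and $\rho p^2\le2k_d^2$. The Schwarz inequality and (9) give

$$|\Pi^>|\le C\left(\frac{GW}{Nk_d}\right)^{1/2},\qquad W=\sum_{\bf p}\rho({\bf p})\langle|({\bf a}^>\cdot\nabla u)_{\bf p}|^2\rangle.\tag{11}$$

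The sweeping is contained in $\Pi^<$. Since ${\bf a}^<\cdot\nabla$ is antisymmetric,

$$\Pi^<=-\frac i2\sum_{\bf p}\sum_{q<\Delta}[g({\bf p})-g({\bf p}-{\bf q})]\,\langle({\bf p}\cdot{\bf a}^<_{\bf q})\,u^*_{\bf p}\cdot u_{{\bf p}-{\bf q}}\rangle.\tag{12}$$

The square bracket vanishes unless $k_d-3\Delta<p<k_d$. We restrict the sum to these ${\bf p}$, and may then replace $u$ by $w=u^{>k_d-4\Delta}$. The bracket equals ${\bf q}\cdot{\bf\Gamma}$, where

$${\bf\Gamma}({\bf p},{\bf q})=\beta\!\left(\frac{\bf q}{2\Delta}\right)\int_0^1\nabla g({\bf p}-s{\bf q})\,ds.$$

As a function of ${\bf q}$, this is supported in $q\le2\Delta$, and its derivatives of order $j$ are $O(\Delta^{-1-j})$ uniformly in ${\bf p}$. Following [15], we separate the variables by a Fourier integral,

$$\Gamma_l=\int\sigma_l({\bf p},{\bf y})e^{i{\bf q}\cdot{\bf y}}d^dy,\qquad|\sigma_l|\le\frac{C\Delta^{d-1}}{(1+\Delta y)^{d+1}}.$$

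For fixed ${\bf y}$ the sum over ${\bf q}$ in (12) now produces the Fourier coefficient at ${\bf p}$ of $\partial_la^<_j({\bf x}+{\bf y})w({\bf x})$, multiplied by $p_j\sigma_l$. Parseval's identity and $\int\sup_{\bf p}|\sigma_l|\,d^dy\le C/\Delta$ give

$$|\Pi^<|\le C\frac{k_d}{\Delta}\|w\|_2V,\qquad V^2=\sup_{\bf y}\langle|\nabla{\bf a}^<({\bf x}+{\bf y})|^2|w({\bf x})|^2\rangle.$$

By (10), $\|w\|_2^2\le CG/(Nk_d)$. Together with (11) this yields the basic inequality

$$\epsilon\le C\left(\frac{G}{Nk_d}\right)^{1/2}\left(W^{1/2}+NV\right).\tag{13}$$

To prove (6), define $s$ by $1/r+1/s=1/2$, so that $\|u^{>K}\|_s\le\Phi\|u^{>K}\|_2$ for $K\le k_d$. Put $K_j=2^j\Delta$, and fix $J$ by $k_d/8<K_J\le k_d/4$. For $j<J$ the field ${\bf a}_j=(S_{2K_j}-S_{K_j}){\bf a}$ has wavenumbers below $2K_j$, and $\|{\bf a}_j\|_r\le2v_0(k_d/K_j)^h$ by (5).

A field with wavenumbers below $K$ obeys Bernstein's inequality $\|\nabla\varphi\|_r\le CK\|\varphi\|_r$. Summing over $j<0$ therefore gives $\|\nabla{\bf a}^<\|_r\le Cv_0\Delta N^h$, and by Hölder's inequality

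$$NV\le C\Phi v_0(Gk_d)^{1/2}N^{h-1/2}.\tag{14}$$

Since $W^{1/2}$ is a seminorm of ${\bf a}^>\cdot\nabla u$, we may estimate separately the terms of

$${\bf a}^>=\sum_{0\le j<J}{\bf a}_j+{\bf a}',\qquad{\bf a}'={\bf a}-S_{K_J}{\bf a}.$$

On the support of $\rho$, the term ${\bf a}_j\cdot\nabla u=\nabla\cdot({\bf a}_ju)$ involves only $u^{>k_d-4K_j}$. By (10) its contribution is at most

$$Ck_d\|{\bf a}_j\|_r\|u^{>k_d-4K_j}\|_s\le C\Phi v_0(Gk_d)^{1/2}(K_j/k_d)^{1/2-h}.$$

In the same way ${\bf a}'\cdot\nabla u^{>k_d/2}$ contributes at most $C\Phi v_0(Gk_d)^{1/2}$. So does ${\bf a}'$ acting on the rest of $u$, because Bernstein's inequality and (10) give

$$\|\nabla(u-u^{>k_d/2})\|_s\le C\Phi\sum_{K=k_d/4,\,k_d/8,\dots}K(G/K)^{1/2}\le C\Phi(Gk_d)^{1/2}.$$

Summing the geometric series in $j$, we find

$$W^{1/2}\le C\Phi v_0(Gk_d)^{1/2}\max(1,N^{h-1/2}).\tag{15}$$

Insertion of (14) and (15) into (13) proves (6).

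For (7), note that $G\le H\epsilon^{2/3}k_d^{1/3}$ and, with (9), $\|u^{>K}\|_2^2\le CH(\epsilon/K)^{2/3}$. In a self-advected system $\|{\bf a}-S_K{\bf a}\|_4\le C\|u^{>K/2}\|_4$. Thus (5) holds with $r=4$, $h=1/3$ and $v_0=CF^{1/4}H^{1/2}(\epsilon/k_d)^{1/3}$, and (6) becomes (7).

The same argument with $h=11/24$ proves (7) with $H$ replaced by $\max_{k\le k_d}(k/k_d)^{1/4}\hat E_k$. A bounded excess at the energy-containing scales therefore cannot satisfy the inequality at high Reynolds number.

For $r=\infty$ the exponent in (6) is optimal, as the following steady 2D solutions with $M=1$ show. Take $k_*\gg m$ and $\lambda\le1/10$, with $\lambda m$ larger than a sufficiently large constant. Let

$${\bf a}=2v\cos(qy)\,{\bf e}_x,\qquad u={\rm Re}\sum_{j\ge0}\theta_je^{i{\bf p}_j\cdot{\bf x}},\qquad{\bf p}_j=(k_x,\,l+(j-1)q),$$

with $k_x=\lfloor k_*/2\rfloor$ and $\theta_0=1$. In the ensemble, $l$ is uniform among the positive integers with $k_*\le p_1\le k_*(1+1/m)$, and $q$ is independent and uniform among the integers in $[\lambda k_*,2\lambda k_*]$. Put $b=k_xv$ and choose $\nu$ so that $\gamma(k_*)=b\sqrt{\lambda m}$.

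Equation (1) holds with a force acting only at $\pm{\bf p}_0$ and $\pm{\bf p}_{-1}$ if

$$\theta_j=-ib\,\theta_{j-1}/Y_j,\qquad Y_j=\gamma(p_j)+b^2/Y_{j+1},\qquad j\ge1.$$

This continued fraction gives $\gamma(p_j)\le Y_j\le2\gamma(p_j)$, so $|\theta_1|^2$ is of order $1/(\lambda m)$. Each further mode dissipates at most $1/(\lambda m)$ times as much as its predecessor. Since $p_0\le k_*(1-\lambda/4)$, the share of ${\bf p}_0$ is $O(\lambda m\,e^{-\lambda m/2})$. Hence $\epsilon$ is of order $k_*v/\sqrt{\lambda m}$, $k_*\le k_d\le k_*(1+1/m)+1$, $N=m$ and $R=0$.

Only ${\bf p}_0$ and ${\bf p}_1$ contribute to $G$. They fall in a given unit shell with probability at most $C/(\lambda k_*)$ and $Cm/k_*$, respectively, so $G\le Ck_*/\lambda$. Condition (5) holds with $v_0=Cv\lambda^h$, and therefore

$$Gv_0/\epsilon\le Cm^{1/2}\lambda^{h-1/2}.$$

The choices $\lambda=1/10$ and $\lambda=C/m$ attain the two branches of (6). These solutions are forced close to the cutoff. They show that (6) cannot be improved under its hypotheses, but not that a long cascade attains it.

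We now turn to the extent of the pileup. Let $\bar U_{\bf p}$ be the mean of $U$ over the unit shell containing ${\bf p}$. For a self-advected system we define $Q$ as the smallest number $Q\ge1$ such that

$$\begin{aligned}W&\le QW_0,&W_0&=\sum_{\bf p}\rho({\bf p})\sum_{q>\Delta/2}\bar U_{\bf q}\,|{\bf p}-{\bf q}|^2\,\bar U_{{\bf p}-{\bf q}},\\V^2&\le QV_0^2,&V_0&=\|\nabla S_\Delta u\|_2\,\|w\|_2.\end{aligned}\tag{16}$$

For a homogeneous centered Gaussian field with $U=\bar U$, each of the two nonzero Wick pairings in $W$ is at most $W_0$, and ${\bf a}^<$ is independent of $w$. This gives the value $Q\le2$ quoted above. We also introduce

$$D=\sum_k\min(1,k^2/\Delta^2)E_k,$$

which is comparable to the direction-averaged second-order structure function at the separation $1/\Delta=8N/k_d$.

The $k$th shell contains between $ck^{d-1}$ and $Ck^{d-1}$ lattice points. Since $2N-d\ge N/2$, it follows that $\sum_{\bf p}\rho\le Ck_d^d/N$. For $k_d/4<p\le k_d$ it also follows that $p^2\bar U_{\bf p}\le CGk_d^{1-d}$, while (9) gives $\sum_{p>k_d}p^2\bar U_{\bf p}\le CGk_d/N$. Hence, for every lattice vector ${\bf b}$,

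$$\sum_{p>k_d/4}\rho({\bf p}+{\bf b})\,p^2\bar U_{\bf p}\le CGk_d/N.\tag{17}$$

Write ${\bf p}'={\bf p}-{\bf q}$ in $W_0$. For the terms with $p'>k_d/4$ we sum first over ${\bf p}'$ by (17), and then use $\sum_{q>\Delta/2}\bar U_{\bf q}\le4D$. The terms with $p'\le k_d/4$ have $q>k_d/4$. For these we sum first over ${\bf q}$, which by (17) gives at most $CG/(Nk_d)$, and then use $\sum_{p'\le k_d/4}p'^2\bar U_{{\bf p}'}\le k_d^2D$. Both parts give $W_0\le CGk_dD/N$.

The same bound holds for $N^2V_0^2$, because $\|\nabla S_\Delta u\|_2^2\le\Delta^2D$. Inequality (13) thus becomes

$$G\,D^{1/2}\ge cN\epsilon\,Q^{-1/2}.\tag{18}$$

At given $Q$, a low spectrum at the cutoff must be compensated by large increments at a scale of order $N$ times larger. This gives a precise form to the coupling of disparate scales invoked in [8].

If $\hat E_k\le H_0$ for $k\le k_d/\Lambda$, summation of the spectrum, with (9) for $k>k_d$, gives

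$$D\le C(\epsilon/k_d)^{2/3}\left(H_0N^{2/3}+H\Lambda^{2/3}\right).$$

With $G\le H\epsilon^{2/3}k_d^{1/3}$, this proves (8). Taking $H_0=H$ and $\Lambda=1$ shows that always $H\ge cN^{4/9}Q^{-1/3}$. In general one of the two terms in (8) must supply half of the right side, so that

$$H\ge c\,\frac{N^{2/3}}{(QH_0)^{1/2}}\qquad\text{or}\qquad\Lambda\ge c\,\frac{N^3}{Q^{3/2}H^{9/2}}.\tag{19}$$

For bounded $Q$ and $H_0$, a bottleneck of bounded width must grow at least as $N^{2/3}$. One that grows more slowly must spread over an unbounded range. For example, $H\sim N^{1/2}$ requires $\Lambda\ge cN^{3/4}$.

Nonlocality follows for any height if the spectrum rises no faster than the equipartition law, as in the 3D runs of [5]. Suppose that $k_0=\lfloor k_d/\Lambda\rfloor\ge1$ and that $E_k\le C(k/k_0)^{d-1}E_{k_0}$ for $k_0\le k\le k_d$. With $X=H_0\Lambda^{d+2/3}$ we then have $H\le CX$ and $D\le C(\epsilon/k_d)^{2/3}(H_0N^{2/3}+X)$. By (18), $X^2(H_0N^{2/3}+X)\ge cN^2/Q$, whence

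$$\Lambda\ge c(Q,H_0)\,N^{2/(3d+2)}.\tag{20}$$

The affected range widens at least as $N^{1/4}$ in 2D and $N^{2/11}$ in 3D. The latter bound is compatible with the estimate in [6]. Using (7) instead of (18) gives $\Lambda\ge c(H_0)(N/F)^{1/(3d+2)}$, which involves only the flatness.

It remains to apply these results to the three systems of [8]. Two of them have a source $f$ acting at all wavenumbers. If the state is steady, or starts from modes below $k_d-2\Delta$, then (10) gives $R\le\|gu\|_2\|f\|_2\le C(G/Nk_d)^{1/2}\|f\|_2$. So either (4) holds or

$$G\ge cNk_d\,\epsilon^2/\|f\|_2^2.\tag{21}$$

We begin with EMHD [16],

$$\partial_t{\bf\Omega}-\nabla\times({\bf v}_e\times{\bf\Omega})=-\eta_n(-\nabla^2)^n{\bf B},$$

where ${\bf\Omega}={\bf B}-d_e^2\nabla^2{\bf B}$, ${\bf v}_e=-\nabla\times{\bf B}$, and $d_e$ is the skin depth. Removing one curl gives (1) with

$$u={\bf v}_e,\quad M=1+(pd_e)^{-2},\quad m=n-1,\quad\nu=\eta_n/d_e^2,\quad f=-{\bf v}_e\times{\bf B}/d_e^2.$$

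In 2D, ${\bf a}$ is the in-plane part of ${\bf v}_e$, so the system is self-advected. For $kd_e\gg1$ the total energy spectrum is proportional to $E_k$. Once $k_d\ge\|f\|_2^3/\epsilon^2$, the alternative (21) gives $H\ge cN$, which is stronger than needed. Hence (7), (8), (19) and (20) hold whether or not (4) does. The combination reported in [8], a strong local bump in 3D and a weak extended one in 2D, corresponds qualitatively to the two alternatives in (19).

For decaying MHD with equal hyperviscosity and hyperresistivity of order $n$, take $u=({\bf z}^+,{\bf z}^-)$ and ${\bf a}=({\bf z}^-,{\bf z}^+)$, where ${\bf z}^\pm={\bf v}\pm{\bf B}$. Then $M=1$, $m=n$ and $f=0$, and all the bounds apply.

The reference spectrum in [8] is, however, the Iroshnikov-Kraichnan law [17]. Let $H_A=\max_{k\le k_d}(\epsilon v_A)^{-1/2}k^{3/2}E_k$ and $L=v_A^3/\epsilon$, where $v_A$ is the Alfvén speed. Then $G\le H_A(\epsilon v_Ak_d)^{1/2}$ and $D\le CH_A(\epsilon v_AN/k_d)^{1/2}$. Condition (5) holds with $r=4$, $h=1/4$ and $v_0=CF^{1/4}H_A^{1/2}(\epsilon v_A/k_d)^{1/4}$. From (6) and (18),

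$$H_A^3\ge c\,(k_dL)^{-1/2}\max\left(N/F,\;N^{3/2}/Q\right).\tag{22}$$

For bounded $Q$ this forces a pileup when $N^3\gg k_dL$. If $N$ grows as a power of $k_dL$ higher than $1/3$, the excess is itself a power of $k_dL$. The logarithmic law of [8] can therefore not hold with a coefficient independent of the order.

Finally, in 2D thermal convection the temperature fluctuation $T$ obeys (1) with $u=T$, ${\bf a}={\bf v}$, $M=1$, $m=n$ and $f=v_x$. Suppose that the velocity increments obey the Bolgiano bound $\|\delta_y{\bf v}\|_4\le A\epsilon^{1/5}y^{3/5}$ [18], where $\epsilon$ is the small-scale thermal dissipation. Then (6) with $h=3/5$ gives

$$\max_{k\le k_d}\epsilon^{-4/5}k^{7/5}E_k\ge\frac{c\,N^{2/5}}{A\,F^{1/4}}.\tag{23}$$

If (4) fails, (21) bounds the left side below by $cN$ as soon as $k_d\ge\|{\bf v}\|_2^5/\epsilon^3$. If the increments are bounded pointwise, $F$ drops out of (23).

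A temperature spectrum rising no faster than $k$ can exceed its Bolgiano level at $k_0$ by at most a factor $C\Lambda^{12/5}$. For bounded $A$, $F$ and plateau level, the affected range is then at least of order $N^{1/6}$. As $h\to1$ the exponent in (6) vanishes, which is consistent with the absence of a bottleneck in the enstrophy cascade of 2D Euler turbulence.

To conclude, the bottleneck produced by high-order diffusion follows from the energy balance of the thin dissipative layer. A cascade with a bounded Kolmogorov-compensated spectrum and bounded flatness is impossible as the order increases, however slowly it increases with the Reynolds number. For bounded $Q$, a pileup weaker than $N^{2/3}$ must be nonlocal.

These results have three limitations. We have no a priori bounds on $F$ or $Q$, so their growth could take the place of a pileup, except in the case $r=\infty$ of (6). The constants have not been evaluated, so there is no quantitative comparison with existing runs. The nonlocality established here is a growth of the affected range with the order of the diffusion. Whether the pileup also grows logarithmically with the Reynolds number at fixed order, as proposed in [8], is not decided by these bounds.

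---

[1] G. Falkovich, Phys. Fluids **6**, 1411 (1994).

[2] D. Lohse and A. Müller-Groeling, Phys. Rev. Lett. **74**, 1747 (1995).

[3] V. Borue and S. A. Orszag, Europhys. Lett. **29**, 687 (1995).

[4] N. E. L. Haugen and A. Brandenburg, Phys. Rev. E **70**, 026405 (2004).

[5] R. Agrawal, A. Alexakis, M. E. Brachet, and L. S. Tuckerman, Phys. Rev. Fluids **5**, 024601 (2020).

[6] U. Frisch, S. Kurien, R. Pandit, W. Pauls, S. S. Ray, A. Wirth, and J.-Z. Zhu, Phys. Rev. Lett. **101**, 144501 (2008).

[7] U. Frisch, S. S. Ray, G. Sahoo, D. Banerjee, and R. Pandit, Phys. Rev. Lett. **110**, 064501 (2013); W. Pauls and S. S. Ray, arXiv:1908.09579.

[8] D. Biskamp, E. Schwarz, and A. Celani, Phys. Rev. Lett. **81**, 4855 (1998).

[9] D. Biskamp and E. Schwarz, Phys. Plasmas **8**, 3282 (2001).

[10] P.-L. Sulem and U. Frisch, J. Fluid Mech. **72**, 417 (1975).

[11] P. Constantin, W. E, and E. S. Titi, Commun. Math. Phys. **165**, 207 (1994).

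[12] T. D. Drivas and G. L. Eyink, Nonlinearity **32**, 4465 (2019).

[13] H. Aluie and G. L. Eyink, Phys. Fluids **21**, 115108 (2009).

[14] U. Frisch, *Turbulence: The Legacy of A. N. Kolmogorov* (Cambridge University Press, 1995), Chap. 8.

[15] R. R. Coifman and Y. Meyer, Astérisque **57** (1978).

[16] D. Biskamp, E. Schwarz, and J. F. Drake, Phys. Rev. Lett. **76**, 1264 (1996).

[17] P. S. Iroshnikov, Sov. Astron. **7**, 566 (1964); R. H. Kraichnan, Phys. Fluids **8**, 1385 (1965).

[18] R. Bolgiano, J. Geophys. Res. **64**, 2226 (1959).
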